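# Logarithmic delocalization and relaxation times for two colliding masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for two elastic hard-point masses in a box, the integer $K$ that labels the velocity direction spreads on the scale $\ln t$. The upper and lower bounds match. They hold for every mass ratio, with no arithmetic condition, and establish for typical orbits the logarithmic law seen numerically in right triangular billiards. They also determine the order of the logarithm of the relaxation time of every slow angular harmonic. In particular, two nearly equal masses thermalize in a time exponential in $1/|m_1-m_2|$.

*Introduction.—* Two point masses between two walls form the smallest gas for which one can ask how fast equilibrium is reached. Take $m_1+m_2=1$, a box of unit length, and energy $E_1+E_2=1/2$. In the coordinates $y_i=\sqrt{m_i}\,x_i$ the system is a unit-speed billiard in a right triangle with unit hypotenuse and acute angle $\alpha/2$, where $\cos\alpha=m_1-m_2$. If $\vartheta$ is the angle of the velocity with the $y_1$ axis, then $E_1-E_2=\frac12\cos2\vartheta$ and

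$$\vartheta(t)\equiv\pm\big(\theta_0-K(t)\alpha\big)\pmod\pi .\tag{1}$$

The integer $K$, defined precisely below, starts at $0$ and changes by $\pm1$ at each collision between the particles. Up to sign, it is the counter of Wang, Casati and Prosen [1].

The simulations of Ref. [1] suggested that for generic $\alpha$ the distribution of $K$ stays exponentially localized, so that the system is not ergodic. They also showed that for $\alpha/\pi=p/q$ the time needed to visit all directions grows exponentially in $q$. Huang and Zhao [2] later reported that $\langle K^2\rangle$ grows like $\ln^2t$, and mechanisms for such slow growth were proposed in Refs. [2–4]. For equal masses the problem reduces to a circle rotation. Logarithmic growth was found there in Ref. [5], and $\ln t$ is the normalization in Kesten's theorem on discrepancies [6].

Among rigorous results, ergodicity was long known only for special angles [7,8]. Two recent preprints of OpenAI [9] prove ergodicity and weak mixing for every triangle with an irrational angle, starting from the framework of Forni and Moll [10]. This settles the qualitative question against Ref. [1], but gives no rate and no scale for $K$.

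Here we determine that scale. Fix $\alpha_0>0$ and let $\alpha\in[\alpha_0,\pi-\alpha_0]$ be arbitrary. The positive constants $C,c$ depend only on $\alpha_0$, and $X\lesssim Y$ means $X\le CY$. The symbols $\mathbb P$ and $\langle\cdot\rangle$ refer to Liouville measure.

**Theorem 1.** *For $t\ge e$ and $\lambda\ge1$,*
$$\mathbb P\big(|K(t)|>\lambda\ln t\big)\le C\lambda^{-1/5}.$$

**Theorem 2.** *For $T\ge e$ and $0<\xi\le\pi$,*
$$\Big\langle\Big|\frac1T\int_0^Te^{i\xi K(t)}dt\Big|\Big\rangle\le C(\xi\ln T)^{-c}.$$

Let $W(T)$ be the median of $|K(t)|$ over $0\le t\le T$ along one orbit. The two theorems give

$$\mathbb P\big(\lambda^{-1}\ln T\le W(T)\le\lambda\ln T\big)\ge1-C\lambda^{-c},\qquad 1\le\lambda\le\ln T.\tag{2}$$

So the scale in each theorem is optimal. The proofs do not use Ref. [9].

*The chain of rhombi.—* We use the standard unfolding [11]. Four copies of the triangle form a rhombus with unit sides. Let $\Diamond_k$ be the rhombus spanned by $e_k=e^{ik\alpha}$ and $e_{k+1}$. Glue each side of $\Diamond_k$ parallel to $e_{k+1}$, by translation, to the oppositely facing parallel side of $\Diamond_{k+1}$. The straight-line flow on the resulting surface $S$ projects to the billiard.

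Start uniformly in $\Diamond_0$ with a uniform direction $\theta$. Then $K(t)$ is the index of the rhombus occupied at time $t$, and (1) holds with $\theta_0=\theta-\alpha/2$. A segment of length $t$ crosses $\lesssim1+t$ sides.

The surface has two symmetries. The shift $J$ rotates $\Diamond_k$ onto $\Diamond_{k+1}$, and the involution $\iota$ is the central symmetry of each rhombus. The quotient $Q=S/\iota$ is a chain of bigons with two common vertices $A$ and $B$. The centres of the rhombi become cone points of angle $\pi$, which we call *poles*. If $\zeta$ is the flat coordinate, the Schwarz–Christoffel formula

$$d\zeta=\mathrm{const}\cdot e^{i\alpha w}(1-e^{2\pi iw})^{-1/2}\,dw\tag{3}$$

identifies $Q\setminus\{A,B\}$ with the $w$ plane. The $k$th bigon is the strip $|\operatorname{Re}w-k|<\frac12$. A point at distance $d$ from the vertices has $|\operatorname{Im}w|\lesssim1+|\ln d|$.

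We also need compact versions. Keep $\Diamond_0,\dots,\Diamond_{N-2}$ and close the chain into a ring $S_N$ with one last rhombus, spanned by $e_{N-1}$ and $\pm e_0$. For at least one of any two consecutive $N$, the angles of this rhombus are at least $\alpha_0/2$, and we use only such $N$. If $N\alpha\in\pi\mathbb Z$, the ring is an exact quotient of $S$.

The ring has area comparable to $N$ and total angle $2\pi N$ at its vertices. The quotient $Q_N=S_N/\iota$ is a *sphere* with $N$ poles. We write its cone angles at $A$ and $B$ as $N\alpha'$ and $N(\pi-\alpha')$. On a ring, $\mathbb P$ denotes normalized area times uniform direction.

*Deforming the conformal structure.—* For $|z|<1$ put $\zeta_z=\zeta+z\bar\zeta$. Write $z=z(r,\theta)=-e^{2i\theta}\tanh r$ and give a vector $v$ the length $|v|_z=\cosh r\,|v+z\bar v|$. This metric contracts the direction $\theta$ by $e^{-r}$, expands the perpendicular direction by $e^r$, and preserves area. We fix $R\ge1$ and always take $|z|\le\tanh R$.

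By the Ahlfors–Bers theorem [12], the conformal structures $\zeta_z$ on $Q_N$ have uniformizing coordinates whose value at each fixed point depends holomorphically on $z$. Sending $A,B$ to $0,\infty$ and taking a logarithm gives conformal maps
$$w_z:Q_N\setminus\{A,B\}\to\mathbb C/N\mathbb Z ,$$
which we lift to the unrolled ring. Locally $w_z=G(z,\zeta_z)$ with $G$ holomorphic in its second argument. Since $w_z$ is holomorphic in $z$ at fixed $\zeta$, the function $G$ is holomorphic in both arguments.

Near $A$, centre $\zeta$ at $A$ and put $u=(i\alpha')^{-1}\log\zeta_z$. For $h=CR$ with $C$ large, the half-plane $\operatorname{Im}u>h$ lies within distance $e^{-2R}$ of $A$ for all our $z$. There $w_z=F_z(u)$, where $F_z$ is univalent, is holomorphic in $z$, and commutes with $u\mapsto u+N$. We normalize $w_z$ so that $F_z(u)-u\to0$ as $\operatorname{Im}u\to\infty$.

In the same way $B$ gives a map $\tilde F_z$ on $\operatorname{Im}u<-h$, with $\tilde F_z(u)-u\to b(z)$ and $b$ holomorphic. We call the region between the images of the two half-planes the *gap*. Finally, let $\rho_z=|d\zeta|_z/|dw_z|$.

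*Upper bound on the spreading.—* We prove Theorem 1. For almost every initial condition, $K(t)$ is locally constant in $\alpha$. Since our constants are uniform, we may assume that $\alpha/\pi$ is rational and use an exact ring. By (3), the quantities $w_0-w$, $F_0(u)-u$ and $\operatorname{Im}b(0)$ are then bounded. Put $t=e^R$. We may assume $\lambda\lesssim e^R$.

Green's formula, used as in the classical area theorem, gives for one period

$$\operatorname{Area}(\text{gap})+\iint|F_z'-1|^2+\iint|\tilde F_z'-1|^2=N\big(2h-\operatorname{Im}b(z)\big).\tag{4}$$

The right side is harmonic in $z$. Its mean on the circle $|z|=\tanh R$ is therefore $\lesssim NR$.

Set $M=2h\lambda^{1/5}$ and $L=\lambda R$, and define the convex sets
$$V_k=\{u:\operatorname{Im}u\ge\max(M,|\operatorname{Re}u-k|)\}.$$
By the mean value inequality, $\sup_{V_k}|F_z'-1|^2$ is at most
$$\epsilon_k(z)=C\iint_{\operatorname{Im}u\ge M/2,\ |\operatorname{Re}u-k|\le3\operatorname{Im}u}\frac{|F_z'-1|^2}{(\operatorname{Im}u)^2}.$$
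This function is subharmonic in $z$. Let $\hat\epsilon_k\ge\epsilon_k$ be the harmonic extension of its values on the circle. A point at height $y$ enters $\lesssim y$ of these integrals. By (4), the average of $\hat\epsilon_k(0)$ over $k$ is thus $\lesssim R/M$.

Let $x\in\Diamond_k$ be farther than $e^{-2R}$ from the vertices, and put
$$u_k=k+2iM,\qquad f(z)=w_z(x)-F_z(u_k).$$
Then $f$ is holomorphic and $|f(0)|\lesssim M$. Where $\hat\epsilon_k<1/100$, we have $|F_z'-1|\le1/10$ on $V_k$, so $F_z(V_k)$ contains the upward vertical ray from $F_z(u_k)$. Since $w_z(x)$ lies in the gap, $if(z)\notin(-\infty,0]$ there. Define
$$s=\min\big\{1,\ 100\hat\epsilon_k+\sqrt2\operatorname{Re}(if/L)^{1/4}\big\}$$
where $\hat\epsilon_k<1/100$, and $s=1$ elsewhere. This function is nonnegative and superharmonic, and it equals $1$ wherever $|f|\ge L$.

Call $(x,\theta)$ *good* if $\hat\epsilon_k<1/100$ and $|f|<L$ at $z=z(R,\theta)$. The mean of $s$ on the circle is at most $s(0)$. Including the excluded points $x$, we obtain
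$$\mathbb P(\text{not good})\lesssim R/M+(M/L)^{1/4}+e^{-2R}\lesssim\lambda^{-1/5}.$$
The same bound holds for the point $x_t$ reached at time $t$, because the flow preserves area.

Except with probability $\lesssim e^{-R}$, the orbit from $x$ to $x_t$ stays farther than $e^{-2R}$ from the vertices, and hence in the gap. Its $z$-length is $1$. By Cauchy–Schwarz and (4), the mean square of $w_z(x_t)-w_z(x)$ over such orbits is at most
$$\langle\rho_z^{-2}\,1_{\rm gap}\rangle\lesssim R.$$
So $|w_z(x_t)-w_z(x)|\le L$ except with probability $\lesssim\lambda^{-1}$.

Suppose that this holds and that both $x\in\Diamond_k$ and $x_t\in\Diamond_{k'}$ are good. Then $|F_z(u_k)-F_z(u_{k'})|\le3L$. The set $V_k\cap V_{k'}$ contains a point within $|k-k'|$ of both $u_k$ and $u_{k'}$. Integrating $F_z'$ through that point gives
$$|F_z(u_k)-F_z(u_{k'})|\ge0.8\,|k-k'|.$$
Hence $|K(t)|\le4\lambda R$, which proves Theorem 1. ∎

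*A crude bound on the range.—* To pass to a small ring we need the following auxiliary estimate. Write $\mathcal E(\psi)=\int|\nabla\psi|^2$.

**Lemma 1.** $\mathbb P(\max_{t\le T}|K(t)|>n)\lesssim(\ln T)^2/n$ *for $T\ge e$.*

*Proof.* We may assume $n\lesssim T$. Put $\varepsilon=T^{-2}$ and discard the orbits that come within $2\varepsilon$ of a vertex during $[-1,T+1]$. They have probability $\lesssim1/T$. Let $\beta$ be the measure of the set of directions in which some remaining orbit crosses $\Diamond_1\cup\dots\cup\Diamond_n$. By symmetry it suffices to bound $\beta$.

The parallel segments within $\varepsilon$ of such an orbit also cross. None passes through the centre of a rhombus, since by the symmetry $\iota$ it would then leave at the end where it entered. They therefore form an embedded strip in the disc made of these $n$ bigons, and this strip separates $A$ from $B$. Let $\psi_\theta$ be $0$ on the side of $A$, $1$ on the side of $B$, and linear across the strip. Then $\mathcal E(\psi_\theta)\lesssim T^3$.

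For two directions we have pointwise
$$\nabla\psi_\theta\cdot\nabla\psi_{\theta'}=\cot(\theta'-\theta)\,\nabla\psi_\theta\times\nabla\psi_{\theta'}.\tag{5}$$
The cross product integrates to $\oint\psi_\theta\,d\psi_{\theta'}$. This has modulus at most $2$, because $\psi_{\theta'}$ is monotone on each of the two boundary edges.

Choose $\lceil T^3\rceil$ of our directions, separated modulo $\pi$ by at least $c\beta/T^3$. By (5), the average $\Psi$ of the corresponding functions has $\mathcal E(\Psi)\lesssim(\ln T)/\beta$. On the other hand, $\Psi=0$ within $\varepsilon$ of $A$ and $\Psi=1$ within $\varepsilon$ of $B$. In the coordinate (3), it rises from $0$ to $1$ over a height $\lesssim\ln T$ throughout a width $n$. Thus $\mathcal E(\Psi)\ge cn/\ln T$, and $\beta\lesssim(\ln T)^2/n$. ∎

*Periodic cylinders.—* A cylinder $Z\subset S_N$ is a maximal band of parallel closed orbits avoiding the vertices. It has circumference $\ell_Z\ge c$, area $a_Z$, and modulus $\mu_Z=a_Z/\ell_Z^2\le C$. If $\gamma$ is the angle between its closed orbits and $\theta$, its modulus in the metric $z(r,\theta)$ is

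$$\mu_Z(z)=\frac{\mu_Z}{e^{-2r}\cos^2\gamma+e^{2r}\sin^2\gamma}.\tag{6}$$

For $Y\ge1$, this formula shows that $\mu_Z(z)\ge Y$ forces $|\sin\gamma|\lesssim\mu_Z/Y$. It also shows that the set of $(r,\theta)$ with $r\ge0$ and $\mu_Z(z)\ge Y$ has $dr\,d\theta$-measure $\lesssim\mu_Z/Y$.

Let $\mathcal Z$ be the set of cylinders with $\mu_Z\ge e^{-2R}$. It contains every cylinder that reaches modulus $1$ for some $r\le R$.

Let $\phi=e^{i\xi k}$ on $\Diamond_k$. The integral of $\phi$ around a closed orbit of $Z$ is an affine function of the transverse coordinate. If $Z$ contains the centre of a rhombus, then $\iota$ preserves $Z$ and reverses that coordinate, so the integral is constant. We then write it as $\ell_Z\bar\phi_Z$.

**Lemma 2.** *(a) For every $x$, $\sum_{Z\in\mathcal Z,\,Z\ni x}\mu_Z\lesssim R$. Moreover $\sum_{Z\in\mathcal Z}\mu_Z\lesssim NR$.*

*(b) $\sum a_Z^2\mu_Z|\bar\phi_Z|^2\lesssim N/\xi$, where the sum runs over the cylinders that contain a centre and avoid the last rhombus.*

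*Proof.* (a) For $Z\in\mathcal Z$ we have $\mu_Z(z)\ge2$ whenever $2\le e^r\sqrt{\mu_Z}\le4$ and $|\sin\gamma|\le\mu_Z/8$. This set has measure at least $c\mu_Z$ and lies in $-C\le r\le R+2$.

If two distinct cylinders overlap, the height of each is at most the circumference of the other. So at a given $z$, the cylinders of modulus greater than $1$ are disjoint. There are at most $N$ of them, since each takes an angle of at least $2\pi$ at the vertices. Integrating over $(r,\theta)$ proves (a).

(b) Let $\psi_Z$ be the tent function of the transverse coordinate, with maximum $1$ and vanishing outside $Z$. Then
$$\mathcal E(\psi_Z)=4/\mu_Z,\qquad\int\psi_Z\phi=a_Z\bar\phi_Z/2.$$
These functions are mutually orthogonal for $\mathcal E$. For parallel cylinders the supports are disjoint. For the others, use (5) and Stokes' theorem, which now has no boundary term. By Bessel's inequality, it suffices to prove

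$$\Big|\int\psi\phi\Big|^2\lesssim\frac N\xi\,\mathcal E(\psi)\tag{7}$$

for Lipschitz functions $\psi$ on $S$ supported in $N$ rhombi.

Put $\Psi=\sum_je^{i\xi j}\psi\circ J^j$. Then $\int_{\Diamond_0}\Psi=\int\psi\phi$, and the energy $\mathcal E_0$ of $\Psi$ on $\Diamond_0$ is at most $N\mathcal E(\psi)$. Consider a sector of fixed radius at a vertex of angle $\alpha$. Let $I(s)$ be the angular integral of $|\Psi|^2$ at radius $e^s$. Because $\Psi\circ J=e^{-i\xi}\Psi$,
$$\mathcal E_0\ge\int\big(\|\partial_s\Psi\|^2+(\xi/\alpha)^2I\big)\,ds\ge\frac\xi\alpha\int|I'|\,ds .$$
Since $I$ is integrable, this gives $\sup I\le\alpha\mathcal E_0/\xi$. Poincaré's inequality then gives $\int_{\Diamond_0}|\Psi|^2\lesssim\mathcal E_0/\xi$, and (7) follows. ∎

*Absence of narrow necks.—* In this section a *disc* is a Jordan domain in $Q_N$ that avoids $A$ and $B$. In the metric $z$, let $d_0(x,z)$ be the largest radius of an embedded Euclidean ball about $x$ containing no cone point. Let $d_j(x,z)$ be the smaller of $d_0$ and the infimum of the perimeters of discs containing $x$ and between $1$ and $j$ poles. Let $\bar{\mathbb P}$ denote $\mathbb P$ together with a uniform choice of $r\in[0,R]$.

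**Lemma 3.** $\bar{\mathbb P}(d_j<\varepsilon)\lesssim5^j\varepsilon^{1/(j+2)}$.

*Proof.* We adapt the non-divergence scheme of Minsky and Weiss [13], keeping the constants independent of $N$.

The point $x$ is within $\varepsilon^{1/3}$ of a cone point with probability $\lesssim\varepsilon^{2/3}$. Suppose that it is not, and that $d_0<\varepsilon$. Then two points of the immersed $\varepsilon$-ball are identified in $Q_N$. The identification is a translation, because a half-turn would put a pole at their midpoint. So $x$ lies in a cylinder of $z$-modulus at least $c\varepsilon^{-2/3}$. By (6) and Lemma 2(a), $\bar{\mathbb P}(d_0<\varepsilon)\lesssim\varepsilon^{2/3}$.

Now consider boundaries of discs containing $x$ and exactly $j$ poles, up to homotopy avoiding $x$ and the cone points. *If $d_{j-1}\ge2\varepsilon$, at most one class has length less than $\varepsilon$.*

To see this, take two such curves in general position. Neither meets the $\varepsilon$-ball about $x$, since it would then lie in a Euclidean ball and enclose no pole. The component of the intersection of the two discs that contains $x$ is thus a disc of perimeter less than $2\varepsilon$ containing that ball. By the isoperimetric inequality for flat discs, it contains a pole. As $d_{j-1}\ge2\varepsilon$, it contains all $j$ poles of each disc. Both curves are then homotopic to its boundary.

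Fix $x$ and $r$. A taut representative of a class is a chain of segments, and it stays taut under linear changes of the metric. So the length $l(\theta)$ of the class equals $\sum_i|v_i|_{z(r,\theta)}$ for fixed vectors $v_i$. It is therefore a supremum of functions of the form $|p\cos\theta+q\sin\theta|$.

If $l<\varepsilon$ for all $\theta$, the original length is less than $2\varepsilon$, and $x$ is within $C\varepsilon$ of a pole. This has probability $\lesssim\varepsilon^2$. Otherwise each component $I$ of $\{l<\varepsilon\}$ has $\sup_Il=\varepsilon$. The elementary sublevel estimate for sinusoids then gives, for $0<\delta<1$,
$$|I\cap\{l<\delta\varepsilon\}|\lesssim\delta|I|.$$

Let $E=\{\theta:d_{j-1}<2\varepsilon\}$, and consider these intervals for all classes together. A point outside $E$ lies in at most one of them. The intervals with $|I\cap E|\ge|I|/2$ cover measure at most $4|E|$, and the others have total length at most $4\pi$. Hence
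$$\bar{\mathbb P}(d_j<\delta\varepsilon)\le5\,\bar{\mathbb P}(d_{j-1}<2\varepsilon)+C(\delta+\varepsilon^2).$$
By induction, $\bar{\mathbb P}(d_j<2^{-j}\delta^{j+2})\lesssim5^j\delta$, which proves the lemma. ∎

*Lower bound on the spreading.—* We prove Theorem 2. The plan is to show that most orbits wind around a cylinder, and then to apply Lemma 2. The idea that in genus zero a constant Laplacian on the disc of deformations is balanced by cylinders comes from Eskin, Kontsevich and Zorich [14]. We need a pointwise form of it that is uniform in $N$.

Put $T=e^{3R}$ and assume that $\xi R$ is large, since otherwise there is nothing to prove. Set
$$\kappa=(\xi R)^{-1/4},\qquad\sigma=\kappa R\ge cR^{3/4},$$
and take a ring with $N=R^3+O(1)$. Fix $x$ at distance at least $1/R$ from the cone points. The other points have probability $\lesssim R^{-2}$.

*Step 1: the conformal scale at $x$ becomes large.* Let $D(z)=\ln\rho_z(x)$. The derivative $d\zeta_z/dw_z$ at $x$ is holomorphic in $z$ and does not vanish. Hence $D-\ln\cosh r$ is harmonic.

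Koebe's distortion theorem, applied to $e^{2\pi iF_z/N}$, gives

$$c/N\le|F_z'(u)|\le CN\qquad(\operatorname{Im}u\ge h+1),\tag{8}$$

and likewise for $\tilde F_z$. At $z=0$ this holds with a constant in place of $h$. A chain of $O(\ln R)$ embedded balls joins $x$ to that region, so the distortion theorem gives $|D(0)|\lesssim\ln R$.

Let $\Lambda_\theta$ consist of the $z$ with $|z|\le\tanh R$ such that either $|z|\le\frac12$ or $|\arg z-2\theta-\pi|\le1-|z|$. On $\Lambda_\theta$, the metric $z$ is within a constant factor of the metric $z(r,\theta)$ with the same $r$.

Let $\Theta$ be the set of $\theta$ for which $D<\sigma$ throughout $\Lambda_\theta$. If it is nonempty, the union of these $\Lambda_\theta$ forms a starlike domain whose radial function is $1$-Lipschitz and at least $\frac12$. Let $\omega$ be the harmonic measure at $0$ of the boundary set $\{z(R,\theta):\theta\in\Theta\}$. The function $D-\ln\cosh r$ is at most $\sigma$ on the domain and at most $\sigma-R+1$ on that set. Therefore
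$$-C\ln R\le\sigma-(R-1)\,\omega ,$$
and $\omega\lesssim\kappa$.

In such a Lipschitz domain, a boundary set of harmonic measure $\omega$ has length at most $C\omega^c$, with absolute constants [15]. So, except with probability $\lesssim\kappa^c$, there is a point $z\in\Lambda_\theta$ with $D(z)=\sigma$.

Let $g=\lceil C/\kappa\rceil$, with $C$ as required in Step 2. We may also assume that

$$d_g(x,z)\ge e^{-\sigma/100}\quad\text{throughout }\Lambda_\theta .\tag{9}$$

Indeed, a failure of (9) persists, up to a constant factor, on a unit interval of $r$. By Lemma 3 its probability is $\lesssim R\,5^ge^{-c\sigma/g}\lesssim e^{-c\sqrt R}$.

*Step 2: the point $x$ lies in a long cylinder.* Fix $z$ with $D(z)=\sigma$, and translate the $w_z$ plane so that $x$ is at $0$. The function $\ln\rho_z$ is harmonic except at the poles $p$, where it behaves like $-\frac12\ln|w-p|$.

By (8), $\ln\rho_z\ge-CR$ on the images of the lines $\operatorname{Im}u=\pm(h+2)$. By the minimum principle, the same holds between them. By (8) and Koebe's quarter theorem, this region contains the disc $|w|<c/N$.

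On that disc, $\ln\rho_z+CR$ is the sum of a positive harmonic function and half the Green functions of the poles. Its value at $0$ is $\lesssim R$. So at most $g$ poles $p_1,p_2,\dots$, ordered by modulus, lie in $|w|\le e^{-\sigma/20}$. All other terms, including the regular parts of the Green functions, have total gradient $\lesssim N^2e^{\sigma/20}$ on $|w|\le e^{-\sigma/10}$. On this smaller disc, therefore,

$$\rho_z(w)=e^{\sigma+o(1)}\prod_i\Big|\frac{p_i}{w-p_i}\Big|^{1/2}.\tag{10}$$

For $s\le-\sigma/10$ define
$$H(s)=\sigma+s-\tfrac12\sum_i\big(s-\ln|p_i|\big)_+ .$$
By (10), the annulus $e^{s-1}<|w|<e^s$ has flat area at least $e^{2H(s)-Cg}$. This area is at most $N$, so $H\le o(\sigma)$. In particular $\ln|p_1|\le-\sigma+o(\sigma)$.

If $s$ is at distance at least $1$ from every $\ln|p_i|$, the circle $|w|=e^s$ has flat length at most $e^{H(s)+Cg}$. When also $s>\ln|p_1|$, (9) gives $H(s)\ge-\sigma/100-Cg$. Such values of $s$ occur in every interval of length $2g+1$, the slope of $H$ is $O(g)$, and $g^2=o(\sigma)$.

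It follows that $H$ varies by at most $\sigma/50$ on $[\ln|p_1|,-\sigma/10]$. Its slope is $\frac12$ between the first two poles and at most $-\frac12$ beyond the third. Hence $|p_1|,|p_2|\le e^{-0.9\sigma}$, while every other pole has modulus at least $e^{-0.2\sigma}$.

By (10), on $|w|\le e^{-\sigma/2}$ we now have
$$(d\zeta_z)^2=\mathrm{const}\,(1+o(1))\,\frac{dw^2}{(w-p_1)(w-p_2)},$$
where the factor $1+o(1)$ is holomorphic. The cover $S_N\to Q_N$ is branched at $p_1$ and $p_2$. Parametrize it by
$$w=\tfrac12(p_1+p_2)+\tfrac12(p_1-p_2)\cosh\eta,\qquad\eta\in\mathbb C/2\pi i\mathbb Z,\quad|\operatorname{Re}\eta|<U,$$
where $e^U|p_1-p_2|=e^{-\sigma/2}$. The point $x$ has $|\operatorname{Re}\eta|\le U-0.4\sigma+2$.

In this coordinate $d\zeta_z=\mathrm{const}\,(1+o(1))\,d\eta$. Divide $\zeta_z$ by the constant that makes its period $2\pi i$. Then $\zeta_z-\eta$ is periodic and holomorphic, with derivative $o(1)$. Its mean on the circles $\operatorname{Re}\eta=\mathrm{const}$ does not depend on the circle. Hence $\zeta_z=\eta+\mathrm{const}+o(1)$.

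So $x$ lies in a cylinder $Z$ that contains the centres of two rhombi. In the metric $z$, it is at least $c\sigma$ circumferences away from the boundary of $Z$. In particular $Y:=\mu_Z(z)\ge c\sigma$ and $Z\in\mathcal Z$.

*Step 3: one turn around the cylinder.* By (6), $|\sin\gamma|\lesssim\mu_Z/Y$. In one turn, the orbit of $(x,\theta)$ therefore drifts across a fraction $\lesssim1/Y$ of the height of $Z$. It starts at least a fraction $c\sigma/Y$ of the height from the boundary, so it stays in $Z$ for at least two turns. These take a time $\lesssim e^R\sqrt N$, which is less than $e^{2R}$.

Each side of a rhombus that is crossed has unit length and spans the whole height of $Z$. The drift thus shifts each crossing by $\lesssim1/Y$ along the cylinder. If $t$ is the duration of one turn, it follows that
$$\Big|\frac1t\int_0^t\phi(x_s)\,ds\Big|\le|\bar\phi_Z|+C/\sigma .$$

By Lemma 1 with $n=R^{5/2}$, except with probability $\lesssim R^{-1/2}$ the orbit avoids the last rhombus up to time $e^{2R}$. It is then a true billiard orbit, and $Z$ avoids the last rhombus too.

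A given $Z$ contains $x$ with probability $\lesssim a_Z/N$. It reaches modulus $c\sigma$ on $\Lambda_\theta$ only for a set of $\theta$ of measure $\lesssim\mu_Z/\sigma$. By Cauchy–Schwarz and Lemma 2, the mean of $|\bar\phi_Z|$ over the orbits retained so far is at most
$$\frac C{N\sigma}\sum_Za_Z\mu_Z|\bar\phi_Z|\lesssim\frac1{N\sigma}\sqrt{NR}\,\sqrt{N/\xi}=\kappa .$$

By the symmetry $J$, the choice of starting rhombus does not affect the law of a true orbit. So, except with probability $\lesssim\kappa^c$, a billiard state admits a time $t\in(c,e^{2R})$ such that

$$\Big|\int_0^te^{i\xi K(s)}ds\Big|<C\sqrt\kappa\;t .\tag{11}$$

*Step 4: long times.* We use the covering argument of Katznelson and Weiss [16]. The set of times at which the state of an orbit satisfies (11) is open. Starting from $0$, go to the next such time, up to an arbitrarily small slack. Lay down the interval supplied by (11), and repeat from its end.

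This covers $[0,T]$ by disjoint intervals, apart from the times at which (11) fails and a final piece shorter than $e^{2R}$. Since Liouville measure is invariant, the left side of Theorem 2 is $\lesssim\sqrt\kappa+\kappa^c+e^{-R}$. This proves the theorem. ∎

*Width and relaxation times.—* Let $\nu_T$ be the distribution of $K(t)$ over $0\le t\le T$ along one orbit. Esseen's inequality [17] bounds the mass of any interval of length $2n$ by $Cn\int_0^{1/n}|\hat\nu_T(\xi)|\,d\xi$. Taking $c<1$ in Theorem 2, we obtain for $n\ge1$

$$\Big\langle\sup_k\nu_T([k-n,k+n])\Big\rangle\lesssim(n/\ln T)^c .\tag{12}$$

So a typical orbit spends a vanishing fraction of its time in every window of $o(\ln T)$ values. Markov's inequality, applied to (12) and to the time average of Theorem 1, gives (2). In particular, for large $T$,
$$\frac1T\int_0^T\langle K^2\rangle\,dt\ge c\ln^2T .$$

Next consider the observable $\cos2n\vartheta$. Put $\xi_n=2\pi\|n\alpha/\pi\|$, where $\|\cdot\|$ is the distance to the nearest integer, and suppose $\xi_n\ne0$. By (1) and the two theorems, for $t,T\ge e$,
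$$\big\langle|\cos2n\vartheta(t)-\cos2n\vartheta(0)|\big\rangle\lesssim(\xi_n\ln t)^{1/5},$$
$$\Big\langle\Big|\frac1T\int_0^T\cos2n\vartheta\,dt\Big|\Big\rangle\lesssim(\xi_n\ln T)^{-c}.$$
Define $\tau_n$ as the time after which the left side of the second inequality stays below $1/10$. Its initial value is $2/\pi$. For small $\xi_n$ it follows that

$$e^{c/\xi_n}\le\tau_n\le e^{C/\xi_n}.\tag{13}$$

Three cases deserve mention.

(i) For $n=1$, the time average of $E_1-E_2$ has mean modulus $\lesssim(\ln T)^{-c}$. This rate of equipartition is uniform in $\alpha\in[\alpha_0,\pi-\alpha_0]$.

(ii) For $\alpha/\pi=p/q$ in lowest terms, the smallest nonzero $\xi_n$ is $2\pi/q$. For large $q$, the slowest relaxation time therefore lies between $e^{cq}$ and $e^{Cq}$. This is the exponential dependence that Ref. [1] observed for the time to visit all directions.

(iii) For nearly equal masses, $\xi_2$ is comparable to $|m_1-m_2|$. The quantity $(E_1-E_2)^2=(1+\cos4\vartheta)/8$ is conserved when the masses are equal. By (13), it relaxes in a time between $e^{c/|m_1-m_2|}$ and $e^{C/|m_1-m_2|}$.

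*Discussion.—* The narrow distribution found in Ref. [1] is explained by (2). Its width is proportional to $\ln t$, so it only doubles between $t=10^4$ and $t=10^8$ and is easily taken to have saturated. The order of growth does not depend on how well $\alpha/\pi$ is approximated by rationals. Arithmetic enters only in (13), where $K$ is converted into an angle.

Both bounds rest on the right angle, which makes $Q_N$ a sphere and gives it a global coordinate holomorphic in $z$. The area theorem for this coordinate limits the spreading, and the harmonicity of its logarithmic derivative forces it.

Several finer questions remain open. The tail in Theorem 1 is too weak to bound $\langle K^2\rangle$ from above. Thus the mean-square law of Ref. [2] is proved here only as a time-averaged lower bound, while the two-sided statement concerns typical values. Theorem 2 involves a time average and does not imply mixing. Finally, we do not know whether $K(t)/\ln t$ has a limit law for irrational $\alpha/\pi$, or whether its tails have the exponential shape seen in Ref. [1].
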